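\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thr}{Theorem}[section]
\newtheorem{prp}[thr]{Proposition}
\newtheorem{lmm}[thr]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thr]{Definition}
\newtheorem{rmr}[thr]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\newcommand{\udim}{\operatorname{\underline{dim}}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\Ql}{\overline{\mathbb Q}_\ell}
\newcommand{\Gm}{\mathbb G_{\mathrm m}}
\newcommand{\bA}{\mathbb A}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bT}{\mathbb T}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
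\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\BPS}{\mathrm{BPS}}

\begin{document}
\title{Integration maps for Jacobian algebras over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
For an arbitrary quiver with potential over an arbitrary finite field, we construct an algebra homomorphism from the Hall algebra of the Jacobian algebra to the quantum torus. We extend it to the derived Hall algebra of the associated $3$-Calabi-Yau category. The resulting Donaldson-Thomas invariants satisfy the Harder-Narasimhan relation, also for Bridgeland stability conditions, and the integrality theorem. For homogeneous potentials they coincide with the invariants of Mozgovoy \cite{Mo}. Integration maps of this kind were proposed by Kontsevich and Soibelman \cite{KS1} and were previously available in characteristic zero.
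\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
This paper develops Donaldson-Thomas theory for a quiver with a polynomial potential $(Q,W)$ over a finite field $\mathbb F_q$, with no assumptions on $Q$, $W$ or $q$. For homogeneous potentials, Mozgovoy \cite{Mo} constructed an algebra homomorphism from an equivariant Hall algebra of $Q$ to the quantum torus, and deduced the Harder-Narasimhan relation for the Donaldson-Thomas invariants. He remarked that the Hall algebra of the Jacobian algebra $A_W$ is probably a more natural domain. For general potentials he proposed the map $I_\psi$, which counts a representation $M$ of $Q$ with the weight $\psi(w(M))$, where $w$ is the trace of $W$ and $\psi$ is an additive character. This map does not factor through the Hall algebra of $A_W$, and in general its invariants do not count $A_W$-modules. For example, for two loops and $W=a+a^2b$ there are no $A_W$-modules of dimension one, while $\sum_{a,b}\psi(a+a^2b)=q$.

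We replace $\psi(w(M))$ by a trace $\nu(M)$ of Frobenius on the nearby cycles, at $t=0$, of the Artin-Schreier sheaf of $w/t$. This weight vanishes unless $M$ is an $A_W$-module. We prove in Theorem \ref{main} that
$$I_W([M])=\nu(M)\frac{(-q^{1/2})^{T(\udim M)}}{\#\Aut M}x^{\udim M},$$
where $T$ is the Tits form, is an algebra homomorphism from the Hall algebra of $A_W$ to the quantum torus. Our main result, Theorem \ref{derived}, extends $I_W$ to the derived Hall algebra of the Ginzburg algebra. It gives the Harder-Narasimhan relation for all stability conditions in the connected component of the standard one, and not only for those whose heart is the category of $A_W$-modules.

We then prove the integrality theorem for these invariants (Theorem \ref{integrality}). In the last section we show that they are equal to the invariants of \cite{Mo} when $W$ is homogeneous, so that the Harder-Narasimhan relation proved there is a special case of ours. If instead the leading term of $W$ is non-degenerate, they are given by the local monodromy at $t=0$ of the exponential sums attached to $W/t$.

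In characteristic zero the theory is well established. Kontsevich and Soibelman \cite{KS1} defined an integration map using motivic Milnor fibres. Its multiplicativity rests on their integral identity, proved by L\^e \cite{Le} and by Nicaise and Payne \cite{NP}, and globalized by Bu \cite{Bu}. Wall-crossing and integrality for arbitrary potentials were proved by Davison and Meinhardt \cite{DM1,DM2}, building on \cite{KS2,Ef,MeR}. Reduction modulo $p$ of such results excludes a set of primes that depends on the dimension vector, so it gives no homomorphism over a fixed finite field. The results over finite fields known to us are those of \cite{Mo} and, for potentials with a suitable torus action, of Fei \cite{Fei}.

There are two obstacles in characteristic $p$. First, the Thom-Sebastiani formula for ordinary vanishing cycles fails in its tensor product form, because of wild ramification. The remedy, a local Fourier transform, goes back to Deligne and Laumon \cite{La} and was worked out by Fu \cite{Fu} and Illusie \cite{Il2}. We combine it with the theorem of Richarz \cite{Ri} on hyperbolic localization; see \cite{De} for the use of hyperbolic localization in Donaldson-Thomas theory over $\mathbb C$. Second, the weight of a complex is shown in \cite{KS1} to be well defined by means of cyclic minimal models, a tool of characteristic zero. We use explicit changes of variables defined over $\bZ$ instead. Our invariants are traces of Frobenius, and we do not lift them to the Grothendieck ring of varieties.

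\section{Preliminaries}
Let $k=\mathbb F_q$ have characteristic $p$, and let $k_n=\mathbb F_{q^n}$. We fix a prime $\ell\ne p$, an isomorphism $\Ql\simeq\mathbb C$ and a non-trivial character $\psi:k\to\mathbb C^*$. We put $v=q^{1/2}$.

\subsection{The quantum torus}
For a finite quiver $Q$ and $\alpha,\beta\in\bZ^{Q_0}$, let
$$\chi(\alpha,\beta)=\sum_i\alpha_i\beta_i-\sum_{a:i\to j}\alpha_i\beta_j,\qquad
\ang{\alpha,\beta}=\chi(\alpha,\beta)-\chi(\beta,\alpha).$$
Let $T(\alpha)=\chi(\alpha,\alpha)$ and $|\alpha|=\sum\alpha_i$. The quantum torus $\bT$ is the $\mathbb C$-algebra with basis $x^\alpha$, $\alpha\in\bZ^{Q_0}$, and product $x^\alpha\circ x^\beta=(-v)^{\ang{\alpha,\beta}}x^{\alpha+\beta}$. Generating series are taken in the completions with respect to the grading.

\subsection{Jacobian algebras and Hall algebras}
A potential $W$ is a finite $k$-linear combination of cycles, and $A_W=kQ/(\partial_aW:a\in Q_1)$. All modules are finite-dimensional. The trace of $W$ is a function $w$ on the space $R_\alpha$ of representations of $Q$ of dimension $\alpha$, and its critical points are the $A_W$-modules.

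The Hall algebra of an abelian category with finite $\Hom$ and $\Ext^1$ groups has a basis of isomorphism classes $[M]$. The coefficient of $[X]$ in $[N]\circ[M]$ is the number of subobjects $U\subset X$ with $U\simeq N$ and $X/U\simeq M$. In the basis $u_M=\#\Aut M\cdot[M]$, Riedtmann's formula reads
\begin{equation}\label{riedtmann}
u_N\circ u_M=\frac1{\#\Hom(M,N)}\sum_{\xi\in\Ext^1(M,N)}u_{X_\xi},
\end{equation}
where $X_\xi$ is the middle term of $\xi$. We write $H(Q)$ and $H(A_W)$ for the Hall algebras of $kQ$ and $A_W$. Subquotients of $A_W$-modules are $A_W$-modules. Hence $H(A_W)$ is the quotient of $H(Q)$ by the ideal spanned by all other representations.

\subsection{Nearby cycles}
Let $K=k(\!(t)\!)$, with separable closure $\bar K$ and Galois group $G$. Complexes of sheaves are bounded constructible $\Ql$-complexes, and functors are derived. For a function $f$, let $\cL(f)$ be the Artin-Schreier sheaf associated with $\psi$ and $f$. For a $k$-variety $X$ and a complex $F$ on $X_K$, the nearby cycles $\Psi F$, taken with respect to $X\times\Spec k[\![t]\!]$, form a complex on $X_{\bar k}$ with a compatible action of $G$. There is a natural $G$-equivariant map
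\begin{equation}\label{comparison}
R\Gamma_c(X_{\bar k},\Psi F)\to R\Gamma_c(X_{\bar K},F).
\end{equation}
We use the following known results.
\begin{enumerate}
\item[(N1)] $\Psi$ commutes with smooth pull-backs and proper push-forwards.
\item[(N2)] The K\"unneth map $\Psi F\boxtimes\Psi F'\to\Psi(F\boxtimes F')$ is an isomorphism (Gabber, see \cite[4.7]{Il1}).
\item[(N3)] The extension by zero of $\cL(x/t)$ to $\bA^1_x\times\bA^1_t$ is universally locally acyclic over $\bA^1_t$ \cite[1.3.1.2]{La}.
\item[(N4)] Let $\Gm$ act linearly on $V=V_+\oplus V_0\oplus V_-$, where the index is the sign of the weights. Let $L$ be the restriction to $V_+\oplus V_0$ followed by the $!$-push-forward to $V_0$. For an equivariant complex $F$ on $V_K$, the natural map $L\Psi F\to\Psi LF$ is an isomorphism \cite[Theorem 3.3]{Ri}.
\item[(N5)] If $V_-=0$, then over any base field $L$ is isomorphic, on equivariant complexes, to the $!$-restriction to $V_0$ \cite{Br,Ri}.
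\end{enumerate}
We choose compatible roots $t^{1/m}\in\bar K$, $p\nmid m$, and an element $\sigma\in G$ that fixes them and induces the geometric Frobenius on $\bar k$. (The roots matter only in Theorem \ref{homogeneous}.) Then $\sigma$ gives a Frobenius structure on $\Psi F$, to which the trace formula applies.

\section{The weight function}
\begin{dfn}
Let $f$ be a regular function on a smooth $k$-variety $X$. We put
$$\Phi_f=\Psi\cL(f/t),\qquad \nu_f(x)=\Tr(\sigma,(\Phi_f)_x),\quad x\in X(k).$$
\end{dfn}

\begin{prp}\label{weight}
The functions $\nu_f$ have the following properties.
\begin{enumerate}
\item If $g:Y\to X$ is smooth, then $\nu_{f\circ g}=\nu_f\circ g$. In particular, $\nu_0=1$.
\item $\nu_{f\boxplus f'}(x,x')=\nu_f(x)\nu_{f'}(x')$, where $(f\boxplus f')(x,x')=f(x)+f'(x')$.
\item If $df(x)\ne0$, then $\nu_f(x)=0$.
\item Let $f$ be a $\Gm$-invariant polynomial on $V=V_+\oplus V_0\oplus V_-$, and let $f_0=f|_{V_0}$. Then, for any $x\in V_0(k)$,
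$$\sum_{\xi\in V_+(k)}\nu_f(x+\xi)=q^{\dim V_+}\nu_{f_0}(x).$$
\end{enumerate}
\end{prp}
\begin{proof}
Property (1) follows from (N1). Property (2) follows from (N2), since $\cL((f\boxplus f')/t)=\cL(f/t)\boxtimes\cL(f'/t)$. In (3) the map $f$ is smooth near $x$, so we can assume that it is the identity of $\bA^1$. By (N3), $\Phi_f$ is then the restriction to $t=0$ of an extension by zero, and it vanishes.

In (4) the sheaf $\cL(f/t)$ is equivariant. By invariance, the restriction of $f$ to $V_+\oplus V_0$ is the pull-back of $f_0$. Hence $L\cL(f/t)=\cL(f_0/t)[-2r](-r)$, where $r=\dim V_+$. By (N4), $L\Phi_f\simeq\Phi_{f_0}[-2r](-r)$. It remains to take the trace of $\sigma$ at $x$.
\end{proof}

\begin{rmr}\label{hyperbolic}
For $f=\sum_{i=1}^cx_iy_i$ on $\bA^{2c}$, properties (3) and (4) give $\nu_f(0)=q^c$.
\end{rmr}

\section{Hall algebra of the Jacobian algebra}
For $M\in R_\alpha(k)$, let $\nu(M)=\nu_w(M)$. By Proposition \ref{weight}, this number depends only on the isomorphism class of $M$, and it vanishes unless $M$ is an $A_W$-module.

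\begin{thr}\label{main}
The linear map
$$I_W:H(Q)\to\bT,\qquad u_M\mapsto(-v)^{T(\udim M)}\nu(M)x^{\udim M},$$
is an algebra homomorphism and factors through $H(A_W)$.
\end{thr}
\begin{proof}
Let $N,M$ have dimensions $\alpha,\beta$. The groups $\Hom(M,N)$ and $\Ext^1_{kQ}(M,N)$ are the cohomology of the standard complex
$$C^0=\bigoplus_i\Hom(M_i,N_i)\to C^1=\bigoplus_{a:i\to j}\Hom(M_i,N_j).$$
Thus \eqref{riedtmann} becomes $u_N\circ u_M=q^{-\dim C^0}\sum_{\xi\in C^1}u_{X_\xi}$, where $X_\xi$ is the block triangular representation with the off-diagonal block $\xi$.

Let $\Gm$ act with weight $1$ on $N$ and weight $0$ on $M$. The induced action on $V=R_{\alpha+\beta}$ preserves $w$. We have $V_+=C^1$, $V_0=R_\alpha\times R_\beta$ and $w|_{V_0}=w\boxplus w$. By Proposition \ref{weight},
\begin{equation}\label{identity}
\sum_{\xi\in C^1}\nu(X_\xi)=q^{\dim C^1}\nu(N)\nu(M).
\end{equation}
Therefore
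$$I_W(u_N\circ u_M)=(-v)^{T(\alpha+\beta)-2\chi(\beta,\alpha)}\nu(N)\nu(M)x^{\alpha+\beta}.$$
The exponent equals $T(\alpha)+T(\beta)+\ang{\alpha,\beta}$, so this is $I_W(u_N)\circ I_W(u_M)$. The last assertion holds because $\nu$ is supported on $A_W$-modules.
\end{proof}

For $W=0$ this is the integration map of Reineke \cite{Re}.

\begin{dfn}
For $\theta\in\mathbb R^{Q_0}$, consider semistability with respect to the slope $\mu_\theta(\alpha)=\theta\cdot\alpha/|\alpha|$. We define the Donaldson-Thomas series
$$A=\sum_MI_W([M]),\qquad A^\theta_\mu=1+\sum_{\substack{M\text{ semistable}\\ \mu_\theta(\udim M)=\mu}}I_W([M]),$$
where $M$ runs over the isomorphism classes of $A_W$-modules.
\end{dfn}

\begin{thr}[Harder-Narasimhan relation]\label{HN}
For any potential and any $\theta$,
$$A=\prod^{\leftarrow}_\mu A^\theta_\mu,$$
with slopes decreasing from left to right.
\end{thr}
\begin{proof}
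Existence and uniqueness of Harder-Narasimhan filtrations give the corresponding identity in the completion of $H(A_W)$. We apply $I_W$ to it.
\end{proof}

\begin{rmr}
Let $W$ be a formal potential. The weights of its truncations lie in the compact ring $\bZ_\ell[\zeta_p]$, so a subsequence of them converges at every nilpotent representation. The limit satisfies \eqref{identity} and is supported on modules over the completed Jacobian algebra. Thus Theorems \ref{main} and \ref{HN} hold for these modules too. We do not know whether the limit is independent of the subsequence.
\end{rmr}

\section{Derived Hall algebra}
The Ginzburg algebra $\Gamma$ \cite{Gi} is the path algebra of the graded quiver with the arrows $a:i\to j$ of $Q$ in degree $0$, reversed arrows $a^*:j\to i$ in degree $-1$, and loops $z_i$ in degree $-2$. Its differential sends $a^*$ to $\partial_aW$ and $z=\sum z_i$ to $\sum[a,a^*]$. Let $\cD$ be the derived category of dg $\Gamma$-modules with finite-dimensional total cohomology. It has a bounded $t$-structure whose heart is the category of $A_W$-modules. We put $\udim M=\sum(-1)^n\udim H^n(M)$.

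The derived Hall algebra $H(\cD)$ of To\"en \cite{To}, in the normalization of \cite[\S6.1]{KS1}, has a basis $u_M$ indexed by the isomorphism classes of $\cD$, and the product
\begin{equation}\label{derived product}
u_N\circ u_M=q^{-\sum_{n\le0}(-1)^n\dim\Ext^n(M,N)}\sum_{\xi\in\Ext^1(M,N)}u_{X_\xi}.
\end{equation}
Here $N\to X_\xi\to M\xrightarrow{\xi}N[1]$ is a triangle. By \eqref{riedtmann}, $H(\cD)$ contains the Hall algebra of every heart in $\cD$.

\subsection{Weights of dg modules}
Let $V$ be a finite-dimensional $\bZ\times Q_0$-graded space. Let $R(V)$ be the space of tuples of operators $(d,a,a^*,z)$ on $V$ of degrees $1,0,-1,-2$, where $d$ and $z$ preserve the vertices and $a,a^*$ act along the corresponding arrows. Below, $[\,,]$ is the supercommutator and $\str$ is the supertrace. In any characteristic, $[d,-]$ is a derivation with $\str[d,-]=0$ and $[d,[d,-]]=[d^2,-]$. Following the construction of potentials for twisted complexes in \cite{KS1}, we consider the function
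$$w=\str\Bigl(W-\sum_aa^*[d,a]-zd^2\Bigr)$$
on $R(V)$. Differentiating with respect to $z$, $a^*$, $a$ and $d$, we find that its critical scheme is given by
\begin{equation}\label{MC}
d^2=0,\qquad[d,a]=0,\qquad[d,a^*]=\partial_aW,\qquad[d,z]=\sum_a[a,a^*].
\end{equation}
This is the scheme of dg $\Gamma$-module structures on $V$. We write $\nu=\nu_w$.

Let $M,N$ be finite-dimensional dg modules, and let $U\subset\Gamma$ be the span of the generators. The standard resolution $0\to\Gamma\otimes U\otimes M\to\Gamma\otimes M\to M\to0$, with tensor products over $k^{Q_0}$, shows that $\Ext^*(M,N)$ is the cohomology of a complex $C=C(M,N)$ with
\begin{multline*}
C^n=\bigoplus_i\bigl(\Hom^n(M_i,N_i)\oplus\Hom^{n-3}(M_i,N_i)\bigr)\\
\oplus\bigoplus_{a:i\to j}\bigl(\Hom^{n-1}(M_i,N_j)\oplus\Hom^{n-2}(M_j,N_i)\bigr).
\end{multline*}
An element $\xi=(\xi_d,\xi_a,\xi_{a^*},\xi_z)\in C^1$ is the off-diagonal block of a triangular point $X_\xi\in R(N\oplus M)$. The space of cocycles $Z^1=Z^1(M,N)$ consists of those $\xi$ for which $X_\xi$ is a dg module, and then $X_\xi$ is the extension with class $\xi$. It follows, by induction on the number of cohomology modules, that every object of $\cD$ is isomorphic to a finite-dimensional dg module.

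Put $\tilde\chi(M,N)=\sum_{n\le1}(-1)^n\dim C^n$. As $\dim C^n(M,N)=\dim C^{3-n}(N,M)$,
$$\tilde\chi(M,N)-\tilde\chi(N,M)=\sum_n(-1)^n\dim C^n=\ang{\udim M,\udim N}.$$
We define
$$\omega(M)=(-v)^{\tilde\chi(M,M)}\nu(M).$$
The proof of \eqref{identity} applies without change to $R(N\oplus M)$, and only cocycles contribute to the sum. Since $\tilde\chi$ is bilinear in the graded dimensions, we obtain
\begin{equation}\label{dg identity}
q^{-\sum_{n\le0}(-1)^n\dim C^n}\sum_{\xi\in Z^1}\omega(X_\xi)
=(-v)^{\ang{\udim N,\udim M}}\omega(N)\omega(M).
\end{equation}

\subsection{Invariance under quasi-isomorphisms}
\begin{lmm}\label{acyclic}
If $M$ is acyclic, then $\omega(M)=1$.
\end{lmm}
\begin{proof}
Let $Y$ be the scheme of tuples $(d,a)$ with $d^2=0$ and $[d,a]=0$. At an acyclic differential $d$, every tangent vector to the scheme $\{d^2=0\}$ has the form $[d,g]$. Hence this scheme is smooth at $d$, and the conjugacy class of $d$ is open in it. Over this class $Y$ is a vector bundle. The function $\str W$ vanishes on this bundle, being the supertrace of an endomorphism of an acyclic complex.

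We can write $w=\str W+\sum\lambda_is_i$, where the $s_i$ are the equations of $Y$ and the $\lambda_i$ are, up to sign, the matrix entries of $a^*$ and $z$. Let $c$ be the codimension of $Y$ at the point given by $M$. After renumbering, $s_1,\dots,s_c$ have independent differentials and generate the ideal of $Y$ near this point. This ideal contains $\str W$. Therefore, near $M$,
$$w=\sum_{i=1}^c(\lambda_i+g_i)s_i,$$
where the $g_i$ do not involve $\lambda_1,\dots,\lambda_c$. So $w$ is a smooth pull-back of the form in Remark \ref{hyperbolic}, and $\nu(M)=q^c$.

The same description shows that the tangent space $Z^1(M,M)$ to the critical scheme has codimension $2c$ in $C^1(M,M)$. As $C(M,M)$ is acyclic, we get $\tilde\chi(M,M)=\dim Z^1-\dim C^1=-2c$.
\end{proof}

\begin{lmm}\label{quotient}
If $N\subset X$ is a dg submodule and $M=X/N$ is acyclic, then $\omega(X)=\omega(N)$.
\end{lmm}
\begin{proof}
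The complex $C(M,N)$ is acyclic, so the left hand side of \eqref{dg identity} is the average of $\omega(X_\xi)$ over $Z^1$. By Lemma \ref{acyclic}, the right hand side is $\omega(N)$. It is thus enough to move any $X_\xi$, $\xi\in Z^1$, to $X_0$ by automorphisms of the variety $R(N\oplus M)$ that preserve $w$. We remove the components of $\xi$ one after another, using \eqref{MC} and the acyclicity of the complexes $\Hom(M_i,N_j)$. All operators called $h$ map $M$ to $N$ and vanish on $N$. Once chosen, they are treated as constants.

\emph{Step 1.} The block $\xi_d$ is closed, so $\xi_d=d_Nh-hd_M$. Conjugation by $1+h$ makes $\xi_d=0$.

\emph{Step 2.} Now the blocks $\xi_a$ are closed, so $\xi_a=[d,h_a]$. At an arbitrary point of $R(N\oplus M)$ put $a'=a-[d,h_a]$. For a cycle $a_1\cdots a_n$ we have
$$a'_1\cdots a'_n-a_1\cdots a_n=-\sum_ja'_1\cdots a'_{j-1}[d,h_{a_j}]a_{j+1}\cdots a_n.$$
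Under the supertrace we can move $[d,-]$ from $h_{a_j}$ to the other factors. There it produces $[d,a_i]$ or $[d,a_i']=[d,a_i]-[d^2,h_{a_i}]$. Therefore
$$w(d,a',a^*,z)=w(d,a,a^*,z)+\str\Bigl(\sum_aP_a[d,a]+Pd^2\Bigr).$$
Here the $P_a$ are noncommutative polynomials in $d$, the arrows of $Q$ and the operators $h$, while $P$ may also involve the arrows $a^*$. Every monomial of $P_a$ and $P$ contains some $h$. Hence $w$ is preserved by the map
$$a\mapsto a',\qquad a^*\mapsto a^*+P_a,\qquad z\mapsto z+P,$$
where $P$ is evaluated at the new values of $a^*$. This map is triangular in the variables, so it is invertible. At $X_\xi$ the operators $P_a$ and $P$ have only the off-diagonal block. Thus the image of $X_\xi$ is again an extension of $M$ by $N$, now with $\xi_d=\xi_a=0$.

\emph{Step 3.} Now $\xi_{a^*}=[d,h_{a^*}]$, with $h_{a^*}$ of degree $-2$. The identity
$$\str([d,h_{a^*}][d,a])=-\str([a,h_{a^*}]d^2)$$
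shows that the map $a^*\mapsto a^*-[d,h_{a^*}]$, $z\mapsto z-\sum[a,h_{a^*}]$ preserves $w$. It makes $\xi_{a^*}=0$.

\emph{Step 4.} Finally, $\xi_z=[d,h]$. The map $z\mapsto z-[d,h]$ preserves $w$, because $[d,h]d^2=[d,hd^2]$. It makes $\xi=0$.
\end{proof}

\begin{thr}\label{derived}
The number $\omega(M)$ depends only on the isomorphism class of $M$ in $\cD$. The map
$$I_W:H(\cD)\to\bT,\qquad u_M\mapsto\omega(M)x^{\udim M},$$
is an algebra homomorphism. Its restriction to $H(A_W)$ is the map of Theorem \ref{main}.
\end{thr}
\begin{proof}
Let $M,M'$ be finite-dimensional dg modules that are isomorphic in $\cD$. Choose $\xi\in Z^1(M[1],M)$ and $\xi'\in Z^1(M[1],M')$ whose classes are isomorphisms. Let $X$ be the extension of $M[1]$ by $M\oplus M'$ given by $(\xi,\xi')$. The quotients $X/M=X_{\xi'}$ and $X/M'=X_\xi$ are acyclic. By Lemma \ref{quotient}, $\omega(M)=\omega(X)=\omega(M')$.

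For arbitrary $M,N$, let $B^1\subset Z^1(M,N)$ be the space of coboundaries. Then
$$\sum_{n\le0}(-1)^n\dim C^n=\sum_{n\le0}(-1)^n\dim\Ext^n(M,N)+\dim B^1.$$
So \eqref{dg identity} says that $I_W$ respects the product \eqref{derived product}. For a module of dimension $\alpha$ placed in degree zero, we have $R(M)=R_\alpha$ and $\tilde\chi(M,M)=T(\alpha)$.
\end{proof}

\subsection{Stability conditions}
The standard stability condition on $\cD$ has the category of $A_W$-modules as its heart, and the central charge $\alpha\mapsto\sqrt{-1}\,|\alpha|$. Let $(Z,\cP)$ be a stability condition, with $Z$ defined on $\bZ^{Q_0}$, at a finite distance from the standard one in the metric of \cite[\S8]{Bri}. This holds for all stability conditions in the same connected component.

\begin{thr}\label{bridgeland}
For any interval $J\subset\mathbb R$ of length less than $1$, the series
$$A_J=\sum_{E\in\cP(J)}\frac{\omega(E)}{\#\Aut E}x^{\udim E}$$
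has finitely many terms with $|Z(E)|$ below any given bound, and
$$A_J=\prod^{\leftarrow}_{\phi\in J}A_{\{\phi\}}.$$
In particular, this ordered product depends only on the category $\cP(J)$.
\end{thr}
\begin{proof}
The mass of $E\in\cP(J)$ is at most a constant times $|Z(E)|$. As the distance is finite, the same is true for its standard mass $\dim H^*(E)$, and $H^*(E)$ lies in a fixed range of degrees. So the objects with bounded $|Z(E)|$ are iterated extensions, of bounded length, of finitely many shifted modules. The $\Ext$ groups are finite, so there are finitely many such objects. The category $\cP(J)$ is an extension-closed subcategory of a heart. We apply Theorem \ref{derived} to the Harder-Narasimhan identity in the Hall algebra of this heart.
\end{proof}

\section{Integrality}
Fix $\theta$ and $\mu$ such that $\ang{\alpha,\beta}=0$ for all $\alpha,\beta$ of slope $\mu$. This holds for generic $\theta$. In this section all nonzero dimension vectors of $Q$ have slope $\mu$. Let $\cC$ be the abelian category of semistable representations of $Q$ of slope $\mu$.

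Let $\cM=\coprod\cM_\alpha$ be its moduli space \cite{Ki}. The points of $\cM(k_n)$ are the semisimple objects of $\cC$ over $k_n$, and we write $\gr E$ for the point defined by $E$. The stable locus $\cM^s_\alpha$ is either empty, or smooth and dense of dimension $d_\alpha=1-T(\alpha)$. The space $\cM_\alpha$ is projective over the affine cone $\cM^0_\alpha=R_\alpha/\!\!/\mathrm{GL}_\alpha$. The direct sum maps of these cones are finite, as the preimage of the vertex is the vertex. So the quasi-finite map $\oplus:\cM\times\cM\to\cM$ is proper, hence finite.

Let $X_\alpha$ be the moduli space of pairs $(E,s)$, where $E\in\cC$ has dimension $\alpha$ and $s\in\bigoplus E_i$ lies in no proper subobject of $E$ in $\cC$ \cite{ER}. It is the base of a principal $\mathrm{GL}_\alpha$-bundle whose total space is open in $R_\alpha\times\bA^{|\alpha|}$. Thus it is smooth of dimension $|\alpha|-T(\alpha)$. The map $\rho:X_\alpha\to\cM_\alpha$ is projective.

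Let $\IC_\alpha$ be the intermediate extension to $\cM_\alpha$ of $\Ql[d_\alpha](d_\alpha/2)$ on $\cM^s_\alpha$. It is zero if $\cM^s_\alpha=\varnothing$. We define a finite-dimensional graded representation of $G$ by
$$\BPS_\alpha=H^*_c\bigl(\cM_{\alpha,\bar k},\Psi(\IC_\alpha\otimes\cL(w/t))\bigr).$$

\begin{thr}\label{integrality}
For any potential,
$$A^\theta_\mu=\exp\Bigl(\sum_{n\ge1}\sum_{\alpha\ne0}\frac{\Tr(\sigma^n,\BPS_\alpha)}{n(v^{-n}-v^n)}x^{n\alpha}\Bigr).$$
\end{thr}

For the proof, let $K_0(\cM_\alpha)$ be the Grothendieck group of mixed complexes. We let $v$ also denote the class of $\Ql(-1/2)$, whose trace over $k_n$ is $q^{n/2}$. Put
$$\cK=\prod_\alpha K_0(\cM_\alpha)\otimes_{\bZ[v^{\pm1}]}\mathbb Q[v^{\pm1},(1-v^{2m})^{-1}:m\ge1].$$
An element of $\cK$ is determined by its trace functions on the sets $\cM(k_n)$. The symmetric monoidal product $\oplus_*(F\boxtimes F')$ makes $\cK$ a $\lambda$-ring, as in \cite[\S3]{MeR}. The value of the Adams operation $\mathsf a_mF$ at $E\in\cM(k_n)$ is the sum of $F(E')$ over those $E'\in\cM(k_{nm})$ whose restriction of scalars is $E$. We put $\Exp=\exp(\sum\mathsf a_m/m)$ and denote its inverse by $\Log$. Since $\oplus$ is finite, Verdier duality $F\mapsto\bar F$ is a $\lambda$-ring involution with $\bar v=v^{-1}$.

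The class $\gr E$ is additive in exact sequences. So, by Theorem \ref{main} for the zero potential, the map
\begin{equation}\label{relative}
u_E\mapsto(-v)^{T(\udim E)}\delta_{\gr E}
\end{equation}
is a homomorphism from the Hall algebra of $\cC$ over $k_n$ to the convolution algebra of functions on $\cM(k_n)$. Let $\cA$ be the collection of the images of $\sum_E[E]$ for all $n$.

\begin{prp}\label{MR}
We have $\cA=\Exp\bigl(\sum_{\alpha\ne0}\IC_\alpha/(v^{-1}-v)\bigr)$.
\end{prp}
Over $\mathbb C$ this is the theorem of Meinhardt and Reineke \cite{MeR}. We follow their outline, but derive the necessary estimate from a relative form of a counting formula of Mozgovoy and Reineke \cite{MoR}.
\begin{proof}
The coefficient of $[E]$ in the inverse of $\sum[E]$ is the M\"obius number of the lattice of subobjects of $E$. It vanishes unless $E=\bigoplus E_i^{m_i}$ is semisimple. In that case it equals $\prod(-1)^{m_i}q_i^{m_i(m_i-1)/2}$, where $q_i=\#\End E_i$. With $(y)_m=\prod_{j=1}^m(1-y^j)$, we get
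\begin{equation}\label{mobius}
\cA^{-1}(E)=\frac{(-v)^{T(\udim E)}}{\prod_i(q_i)_{m_i}},\qquad
\cA^{-1}=\mathsf T\Exp\Bigl(\frac{\sum_\alpha\mathbf 1_\alpha}{1-v^2}\Bigr).
\end{equation}
Here $\mathbf 1_\alpha$ is the characteristic function of $\cM^s_\alpha$, and $\mathsf T$ multiplies the component of degree $\alpha$ by $(-v)^{T(\alpha)}$. The second formula follows from the first by Euler's identity $\sum x^m/(y)_m=\exp\sum x^m/(m(1-y^m))$, applied to each simple object. In particular $\cA\in\cK$. Put
$$\cB=(v-v^{-1})\Log\cA^{-1}.$$
We have to show that $\cB_\gamma=\IC_\gamma$ for every $\gamma\ne0$.

\emph{Step 1: $\cB_\gamma\in K_0(\cM_\gamma)$.} By \eqref{mobius}, we have a universal expression
$$\cB_\gamma=\sum_\lambda b_\lambda(v)\prod_\alpha s_{\lambda(\alpha)}(\mathbf 1_\alpha)$$
in Schur functions, with rational functions $b_\lambda$. For $0<\alpha\le\gamma$, put $N_\alpha=0$ if $\cM^s_\alpha$ is empty, $N_\alpha=1$ if it is a point, and $N_\alpha=|\gamma|$ otherwise. Only the terms in which each $\lambda(\alpha)$ has at most $N_\alpha$ rows can be nonzero. Choose $N_\alpha$ distinct stable representations over $\bar k$ of each dimension $\alpha$, and let $Q'$ be their $\Ext$-quiver. Its Euler form is the pull-back of $\chi$, so $Q'$ is symmetric. Substituting a sum of $N_\alpha$ variables for $\mathbf 1_\alpha$ turns \eqref{mobius} into
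$$\sum_m(-v)^{T_{Q'}(m)}\frac{x^m}{\prod_i(v^2)_{m_i}}.$$
By \cite{KS2,Ef}, the coefficients of $(v-v^{-1})\Log$ of this series lie in $\bZ[v^{\pm1}]$. Hence the relevant $b_\lambda$ do too.

\emph{Step 2: $\bar\cB=\cB$.} Let $S$ multiply the component of degree $\alpha$ by $v^{2|\alpha|}$. Let $g(E)$ be the number of $s\in\bigoplus E_i$ that lie in no proper subobject of $E$. Every $s$ lies in a unique smallest subobject, so
\begin{equation}\label{framed}
S\Bigl(\sum[E]\Bigr)=\Bigl(\sum g(E)[E]\Bigr)\circ\sum[E].
\end{equation}
Applying \eqref{relative}, we get $S\cA=\cZ\cA$, where $\cZ_\alpha=(-v)^{T(\alpha)}\rho_*\Ql$. As $X_\alpha$ is smooth and $\rho$ is proper, $\bar\cZ=S^{-1}\cZ$. The dual equation is therefore $\bar\cA=\cZ\cdot S\bar\cA$. It follows that $\cA\bar\cA$ is fixed by $S$, so it equals $1$. This gives $\bar\cB=\cB$.

\emph{Step 3: an estimate.} Let $E\in\cM(k_n)$ have $r$ stable summands over $\bar k$, counted with multiplicity, of dimensions $\alpha_1,\dots,\alpha_r$. Put $e(E)=\sum d_{\alpha_j}$. The function $e$ is additive and satisfies $e(E)\le\dim\Ext^1(E,E)$, and the locus $e=c$ has dimension at most $c$. We write $F=O_j$ if, in each degree, $|F(E)|\le Cv^{-j-e(E)}$, where $v=q^{n/2}$ and $C$ is independent of $n$ and $E$. The fibres of $\oplus$ have bounded size in each degree, so $O_iO_j=O_{i+j}$ and $\mathsf a_mO_j=O_{mj}$.

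We have $T(\udim E)=\dim\End E-\dim\Ext^1(E,E)$, and the denominator in the first formula of \eqref{mobius} has degree $\dim\End E+r$ in $v$. Thus $|\cA^{-1}(E)|\le Cv^{-r-e(E)}$. It follows that $\cA^{-1}-1=O_1$ and $\Log\cA^{-1}=\cA^{-1}-1+O_2$. Only the points with $r=1$ contribute modulo $O_2$. Therefore
\begin{equation}\label{estimate}
\cB_\gamma=(-v)^{-d_\gamma}\mathbf 1_\gamma+O_1.
\end{equation}

\emph{Step 4.} Assume that the self-dual class $D=\cB_\gamma-\IC_\gamma$ is nonzero. Write it as a combination of simple perverse sheaves. Let $Y$ be an irreducible component of the union of their supports, and let $c=\dim Y$. On a small smooth open set $Y'\subset Y$, the class $D$ is a nonzero virtual local system and $e\ge c$. We can assume that $Y'$ is contained in $\cM^s_\gamma$ or is disjoint from it. In the second case we can also assume that the stalks of $\IC_\gamma$ on $Y'$ have weights at most $-c-1$, by purity and the support condition \cite{BBD}.

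In both cases \eqref{estimate} shows that the traces of $D$ at a point $E\in Y'(k_n)$, over the fields $k_{nm}$, are $O(q^{-nm(c+1)/2})$. Hence every Frobenius eigenvalue $\lambda$ that occurs at $E$ with nonzero multiplicity satisfies $|\lambda|<q^{-nc/2}$. By self-duality, $q^{-nc}\lambda^{-1}$ occurs as well, which is impossible. So all traces of $D$ on $Y'$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integrality}]
The function $w$ on $\cM$ is additive and $\oplus$ is finite. By (N1) and (N2), the functor $F\mapsto R\Gamma_c(\cM_{\bar k},\Psi(F\otimes\cL(w/t)))$ is symmetric monoidal. So it commutes with the Adams operations. Taking the trace of $\sigma$ and recording the degree by $x^\alpha$, we get a ring homomorphism $\Theta$ on $\cK$. By Proposition \ref{MR}, $\Theta(\cA)$ is the right hand side of the required formula.

As $\rho$ is proper,
$$\Theta(\cZ)=\sum_\alpha(-v)^{T(\alpha)}x^\alpha\sum_{y\in X_\alpha(k)}\nu_w(y).$$
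By Proposition \ref{weight}(1), this equals $I_W(\sum g(E)[E])$. Applying $I_W$ to \eqref{framed}, we see that $A^\theta_\mu$ solves the equation $SF=\Theta(\cZ)F$. So does $\Theta(\cA)$, and there is only one solution with constant term $1$.
\end{proof}

\section{Comparison with exponential sums}
The homomorphism $I_\psi:H(Q)\to\bT$ of \cite[\S6]{Mo} is defined like $I_W$, with $\psi(w(M))$ in place of $\nu(M)$. It is shown there to give the Donaldson-Thomas invariants of the homogeneous potentials considered in that paper. A weight function $Q_1\to\mathbb N$ defines an action of $\Gm$ on representations by rescaling the arrows.

\begin{thr}\label{homogeneous}
Let $W$ be homogeneous of weight $n>0$ for some non-negative weights of the arrows. Then $I_W$ and $I_\psi$ define the same series $A^\theta_\mu$ for all $\theta$ and $\mu$.
\end{thr}
\begin{proof}
In both cases the Harder-Narasimhan relation determines the series $A^\theta_\mu$ from $A$. So we have to prove that $\sum\nu(M)=\sum\psi(w(M))$, where $M$ runs over the $k$-points of $V=R_\alpha$. The first sum is the trace of $\sigma$ on the source of the map
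\begin{equation}\label{c}
R\Gamma_c(V_{\bar k},\Phi_w)\to R\Gamma_c(V_{\bar K},\cL(w/t)).
\end{equation}
Over $k(\!(t^{1/n})\!)$, the action of $t^{1/n}$ transforms $w/t$ into $w$. Inseparable extensions do not affect cohomology, so by the choice of $\sigma$ the second sum is its trace on the target. We show that \eqref{c} is an isomorphism.

We claim first that both sides are tamely ramified. Let $H$ be one of their cohomology groups. By the local monodromy theorem, the inertia group acts on the semisimplification of $H$ through a faithful action of a finite quotient $\Gal(K'/\bar k(\!(t)\!))$. The maps $(M,t)\mapsto(\lambda M,\lambda^nt)$, $\lambda\in\bar k^*$, preserve $w/t$. Hence all rescalings of $t$ extend to automorphisms of $K'$. Let $\bar k(\!(s)\!)$ be the maximal tame subextension, where $s$ is a root of $t$. If it differs from $K'$, then the Artin-Schreier classes of $\bar k(\!(s)\!)$ that split in $K'$ form a nonzero finite group, stable under infinitely many rescalings of $s$. This is impossible, as every class has a unique representative $\sum_{j>0,\,p\nmid j}c_js^{-j}$. This proves the claim.

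Choose $m$ prime to $p$ such that the inertia group $I'$ of $\bar k(\!(s)\!)$, $s^m=t$, acts unipotently on the cohomology of the cone of \eqref{c}. It is enough to show that $R\Gamma(I',-)$ kills this cone, because its lowest nonzero cohomology group would have invariants. We work over $\bar k$. Let $j:V\times\Gm\to V\times\bA^1_s$ be the inclusion and let $\pi$ be the projection to $\bA^1_s$. Put $F=j_*\cL(w/s^m)$. After applying $R\Gamma(I',-)$, the map \eqref{c} becomes the map from the stalk of $\pi_!F$ at $0$ to its cohomology on the punctured strict henselization at $0$. The cone is therefore $i_0^!\pi_!F[1]$, where $i_0$ is the inclusion of $0$.

The complex $F$ is equivariant for the action $(M,s)\mapsto(\lambda^mM,\lambda^ns)$, which has non-negative weights. Let $i$ be the inclusion of its fixed locus $V_0\times0$. Applying (N5) twice, we get
$$i_0^!\pi_!F\simeq R\Gamma_c(V\times\bA^1,F)\simeq R\Gamma_c(V_0,i^!F).$$
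This is zero, since $i^!j_*=0$.
\end{proof}

We return to the setting of the previous section. For $t\in k^*$, we can apply the functor $F\mapsto R\Gamma_c(\cM_{\bar k},F\otimes\cL(w/t))$ to Proposition \ref{MR}. This gives the analogue of Theorem \ref{integrality} for the map $I_\psi$ and the potential $W/t$, with $H^*_c(\cM_{\alpha,\bar k},\IC_\alpha\otimes\cL(w/t))$ in place of $\BPS_\alpha$. These groups are the stalks of a complex on the punctured $t$-line. The next result computes its local monodromy at $t=0$. The example in the introduction shows that some hypothesis on $W$ is needed.

\begin{thr}\label{stationary}
Let the arrows have positive weights, and let $W=\sum_{j\le n}W_j$, where $W_j$ has weight $j$. Assume that all modules over $\bar k\otimes A_{W_n}$ are nilpotent. Then there is an isomorphism of $G$-representations
$$\BPS_\alpha\simeq H^*_c(\cM_{\alpha,\bar K},\IC_\alpha\otimes\cL(w/t)).$$
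\end{thr}
\begin{proof}
We can assume that $\cM_\alpha^s\ne\varnothing$, so that $\rho$ is surjective. By the decomposition theorem \cite{BBD}, a shift of $\IC_\alpha$ is a direct summand of $\rho_*\Ql$ over $\bar k$. It is thus enough to show that \eqref{comparison} is an isomorphism for $\cL(w/t)$ on $X=X_\alpha$.

Let $w_j$ be the trace of $W_j$, and consider $f=\sum u^{n-j}w_j$ on $X\times\bA^1_u$. Let $F$ be the extension by zero of $\cL(f/(tu^n))$ across $u=0$. It is $\Gm$-equivariant if $u$ is given weight $1$. Let $F'$ be its push-forward under the proper map to the cone $\cM^0_\alpha\times\bA^1$. This cone embeds equivariantly in a vector space with positive weights. By (N4), applied to the action and to its inverse, \eqref{comparison} is an isomorphism for $F'$, and $\Psi F'$ vanishes at the vertex.

Let $y\in X(\bar k)$ be non-nilpotent. By assumption $dw_n(y)\ne0$, so the map $(f,u)$ to $\bA^2$ is smooth at $(y,0)$. Near this point, the extension of $F$ by zero across $t=0$ is a smooth pull-back of the base change of the sheaf in (N3) along $(u,t)\mapsto tu^n$. It is therefore locally acyclic over the $(u,t)$-plane, and hence over the $t$-line \cite[Th.~finitude, Appendice, 2.7]{SGA}. So $\Psi F$ vanishes at $(y,0)$.

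Thus $\Psi F'$ vanishes wherever $u=0$. It follows that \eqref{comparison} is an isomorphism for the restriction of $F$ to $X\times\Gm$. On this set $f/u^n=w(u^{-1}y)$, so after a change of coordinates $F=\cL(w/t)\boxtimes\Ql$. The K\"unneth formula finishes the proof.
\end{proof}

\end{document}
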